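\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\SU{\mathrm{SU}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dep}{dep}

\title{On the diameter of dense subgroups\\ of compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the length of the words needed to approximate the elements of a
compact simple Lie group with precision $e^{-n}$, using an arbitrary finite
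symmetric set which generates a dense subgroup. We prove that length
$O(n^{1.0917})$ suffices in $\SU(2)$, where the best known exponent was
$1.1374\ldots$, and we lower the best known exponent $1.4404\ldots$ for every
other simple Lie algebra. No arithmetic assumption is made on the generators.
The proof combines the leading term of a word map with the uniform Tits
alternative and an arithmetic Nullstellensatz.
\end{abstract}

\section{Introduction}

Let $G$ be a compact connected Lie group with simple Lie algebra $\g$ and
bi-invariant Riemannian distance $d$. Let $A=A^{-1}$ be a finite subset which
generates a dense subgroup $\Gamma$, and let $\ell$ be the word length in $A$.
For real $n>0$, the \emph{diameter} $D(n)$ is the least integer such that every
element of $G$ is at distance at most $e^{-n}$ from some $\gamma\in\Gamma$ with
$\ell(\gamma)\leq D(n)$. The number
$$
\sigma(\Gamma)=\limsup_{n\to\infty}\frac{\log D(n)}{\log n}
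$$
is called the \emph{Solovay--Kitaev exponent} of $\Gamma$. A comparison of
volumes gives $\sigma(\Gamma)\geq 1$, and this bound is expected to be sharp:

\begin{conj}\label{conj1}
For every finitely generated dense subgroup of $G$ one has $D(n)=O(n)$.
\end{conj}

\noindent By \cite{hrc}, it would be a consequence of the stronger

\begin{conj}\label{conj2}
The action of every finitely generated dense subgroup of $G$ on $L^2(G)$ has a
spectral gap.
\end{conj}

\noindent We refer to \cite{gjs} and \cite[\S 2]{ku} for the history of these
questions. Both conjectures are theorems when the matrices $\Ad(a)$, $a\in A$,
have algebraic entries, by the work of Bourgain and Gamburd \cite{bg1,bg2} and
of Benoist and de Saxc\'e \cite{bds}. We are concerned with arbitrary
generators. For them the classical bound is $\sigma(\Gamma)\leq 3$, see
\cite{ksv,va}. Kuperberg \cite{ku} lowered it to
$\log_\varphi 2=1.4404\ldots$, where $\varphi$ is the golden ratio. For
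$G=\SU(2)$, Yehuda \cite{ye} recently obtained $\log_\tau 2=1.1374\ldots$,
where $\tau$ is the real root of $\tau^3=\tau^2+\tau+1$.

The last two bounds come from the same formula. Namely, a non-trivial word
$\omega$ in two letters has an expansion
$$
\omega(\exp\varepsilon x,\exp\varepsilon y)
=\exp\big(\varepsilon^K P(x,y)+O(\varepsilon^{K+1})\big),\qquad P\not\equiv 0,
$$
and $K\geq k$ if $\omega$ belongs to the $k$-th term of the lower central
series. Substituting small elements in $\omega$ multiplies the number of
vanishing digits by $K$, and the length by the length $L$ of $\omega$. We call
$\alpha$ an \emph{admissible exponent} if there are words with $K\to\infty$ and
$L=O(K^\alpha)$. Kuperberg's method then gives $\sigma(\Gamma)\leq\alpha$, and
the two numbers above are the smallest exponents known to be admissible.

We prove that $\sigma(\Gamma)$ is strictly smaller than every admissible
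exponent $\alpha>1$. More precisely (Theorem \ref{main}),
\begin{equation}\label{bound}
\sigma(\Gamma)\leq\alpha-\frac{\alpha-1}{t+1},\qquad t=\dim G-\rank G .
\end{equation}
This gives $\sigma(\Gamma)\leq 1.0916\ldots$ in $\SU(2)$,
$\sigma(\Gamma)\leq 1.3775\ldots$ in $\SU(3)$, and an improvement of
Kuperberg's bound in every $G$ (Corollary \ref{numbers}). The integer $t$ can
be replaced by the transcendence degree of the trace field of any free subgroup
of rank two of $\Gamma$.

Two limitations should be stated. We do not prove Conjecture \ref{conj1}. Also,
the results of \cite{ku,ye} come with a polynomial time algorithm, whereas
(\ref{bound}) is a statement about the existence of words (Remark \ref{time}).

The gain is obtained as follows. Instead of starting the substitutions from a
word of bounded length, we start them from a word of length $m$, a power of
$n$, which is exponentially close to the identity by the pigeonhole principle.
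Up to that point the number of digits grows at least linearly with the length.
The danger is that the word may be \emph{too} close to the identity, closer
than $e^{-n}$, and so be of no use. The purpose of \S\ref{seed}, which does not
depend on the other sections, is to exclude this: for every large $m$ there is
an element $s\in\Gamma$ with
$$
\ell(s)=O(m),\qquad e^{-Cm^{t+1}}\leq d(s,1)\leq e^{-cm}
$$
(Theorem \ref{intermediate} and Proposition \ref{trdeg}).

The idea of deducing such a lower bound from the uniform Tits alternative and
an effective Nullstellensatz is due to Breuillard, who obtained in this way a
weak Diophantine property with an unspecified exponent \cite{br1}. We need an
explicit exponent, and we get it by working on a variety of the smallest
possible dimension. The arguments of \S\ref{amplification} and the final
recursion of \S\ref{diameter} are adapted from \cite{ku}. We give their proofs,
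because we have to start from a single element of uncontrolled direction and
size.

\section{Word maps and their leading terms}
\label{words}

Let $F$ be the free group on two generators. We denote by $|\cdot|$ the
invariant norm on $\g$, and for $g\in G$ we put
$$
|g|=d(g,1),\qquad \dep(g)=\log\frac{1}{|g|}.
$$
We call $\dep(g)$ the \emph{depth} of $g\neq 1$. Note that $|\exp x|=|x|$ for
small $x\in\g$.

Let $\omega\in F$, $\omega\neq 1$. As $G$ contains a free group of rank two,
the analytic map $\omega:G\times G\to G$ is not constant. Hence, near the
origin of $\g\times\g$,
\begin{equation}\label{leading}
\log\omega(\exp x,\exp y)=P(x,y)+O\big((|x|+|y|)^{K+1}\big),
\end{equation}
where $P$ is a non-zero homogeneous polynomial map of degree $K\geq 1$.

\begin{defi}\label{admissible}
The integer $K$ is the \emph{order} of $\omega$ on $G$, and $P$ is its
\emph{leading term}. A number $\alpha\geq 1$ is \emph{admissible} for $G$ if
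there is a sequence of non-trivial words whose orders $K_i$ tend to infinity
and whose lengths are $O(K_i^\alpha)$.
\end{defi}

\begin{exam}\label{engel}
Let $E_1$ be the second generator of $F$, and let $E_{j+1}$ be the commutator
of the first generator with $E_j$. The term of degree $j$ in the expansion of
$E_j$ is $(\ad x)^{j-1}y$, and the lower terms vanish. For $x\neq0$ the
operator $\ad x$ is non-zero and skew-symmetric, hence not nilpotent. Therefore
$E_j$ has order exactly $j$.
\end{exam}

\begin{exam}\label{elkasapy}
A non-trivial element of the $k$-th term of the lower central series of $F$ has
order at least $k$. Elkasapy \cite{el}, improving on \cite{et}, constructed
such elements of length $O(k^{\log_\varphi 2})$ for infinitely many $k$. Thus
$\log_\varphi 2$ is admissible for every $G$.
\end{exam}

\begin{exam}\label{yehuda}
The exponent $\log_\tau 2$ is admissible for $\SU(2)$. This is Yehuda's result
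\cite{ye}. We include a proof for completeness.

Two conjugate unit quaternions $a,b$ can be written, in a suitable basis
$\mathbf i,\mathbf j,\mathbf k$, in the form
$$
a=c+e\mathbf i+f\mathbf k,\qquad b=c-e\mathbf i+f\mathbf k .
$$
Conjugation by $\mathbf i$, $\mathbf j$, $\mathbf k$ sends $(a,b)$ to
$(b^{-1},a^{-1})$, $(a^{-1},b^{-1})$, $(b,a)$ respectively. So if $v$ is a word
in $a,b$, its conjugates by $\mathbf i,\mathbf j,\mathbf k$ are words in $a,b$
of the same length. For a unit quaternion
$v=W+X\mathbf i+Y\mathbf j+Z\mathbf k$ we have
\begin{equation}\label{square}
v\cdot\mathbf k v\mathbf k^{-1}
=1-2Z^2+2Z\,(Y\mathbf i-X\mathbf j+W\mathbf k),
\end{equation}
and similarly after a cyclic permutation of $\mathbf i,\mathbf j,\mathbf k$.

Suppose that $|a|=|b|\leq\varepsilon$ and that the three imaginary components
of $v$ are $O(\varepsilon^p)$, $O(\varepsilon^q)$, $O(\varepsilon^r)$, with
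$p\leq q\leq r$. Apply (\ref{square}) to the axis of the last one. The length
doubles, and $(p,q,r)$ is replaced by $(r,r+p,r+q)$. We start from $v_0=a^2b$,
with $(p_0,q_0,r_0)=(1,1,1)$. This gives words $v_n$ of length at most
$3\cdot 2^n$, with $|v_n|=O(\varepsilon^{p_n})$ and
$$
p_{n+3}=p_{n+2}+p_{n+1}+p_n .
$$
The imaginary part of $v_0$ is
$e\mathbf i-4cef\,\mathbf j+(4c^2-1)f\,\mathbf k$. By (\ref{square}) and
induction, none of the four components of $v_n$ vanishes identically on the
sphere $c^2+e^2+f^2=1$. Hence $v_n$ is a non-trivial word. The word
$v_n(g,hgh^{-1})$ in the letters $g,h$ is then non-trivial, of length at most
$9\cdot2^n$, and of order at least $p_n\geq \mathrm{const}\cdot\tau^n$.
\end{exam}

\section{Short words of intermediate depth}
\label{seed}

We call $a,b\in G$ a \emph{free pair} if they generate freely a free group. The
\emph{trace field} of the pair is
$$
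\Q\big(\tr\Ad w(a,b)\ :\ w\in F\big),
$$
and we denote by $t(a,b)$ its transcendence degree over $\Q$. Let
$B_m\subset F$ be the set of words of length at most $m$. The main result of
this section is:

\begin{theo}\label{intermediate}
Let $a,b\in G$ be a free pair and $t=t(a,b)$. There are constants $c,C>0$ such
that for every sufficiently large integer $m$ there exists $w\in B_{2m}$ with
$$
c\,m\leq\dep\big(w(a,b)\big)\leq C\,m^{t+1}.
$$
\end{theo}

The proof uses two known theorems. The first one is Breuillard's uniform Tits
alternative, which is based on the height gap theorem of \cite{br2}.

\begin{theo}[{\cite[Theorem 1.1]{br1}}]\label{tits}
For every $N$ there is an integer $N'$ with the following property. If
$S\subset\GL_N(\C)$ is a finite symmetric set which contains the identity and
generates a group that is not virtually solvable, then $S^{N'}$ contains two
free generators of a free group.
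\end{theo}

The second one is the arithmetic Nullstellensatz of D'Andrea, Krick and Sombra.
The height $h$ of an integer polynomial is the logarithm of the largest
absolute value of its coefficients. The normalized height $\hat h(V)$ of a
variety will matter to us only as a constant which depends on $V$.

\begin{theo}[{\cite[Introduction, first theorem]{dks}}]\label{null}
Let $V\subset\mathbb A^\nu$ be a variety over $\Q$ of pure dimension $r$. Let
$f_1,\dots,f_s$, $s\leq r+1$, be integer polynomials of degrees $d_j\geq1$ and
heights $h_j$, without common zeros on $V$. Then there are a non-zero integer
$\mu$ and integer polynomials $g_1,\dots,g_s$ such that
$\mu=g_1f_1+\dots+g_sf_s$ on $V$, and
$$
\deg g_i\leq d_1\cdots d_s\deg V,
$$
$$
h(g_i)\leq d_1\cdots d_s\Big(\hat h(V)+\deg V\Big(\sum_{j=1}^s\frac{h_j}{d_j}
+(4r+8)\log(\nu+3)\Big)\Big).
$$
\end{theo}

We shall use it in the following form.

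\begin{prop}\label{lojasiewicz}
Let $V$ be as in Theorem \ref{null}, $\xi\in V(\C)$ and $\lambda>0$. There is a
constant $C$ with the following property. If $m\geq2$ and $\mathcal F$ is a
finite family of integer polynomials of degree at most $m$ and height at most
$\lambda m$, without common zeros on $V$, then
$$
\max_{f\in\mathcal F}|f(\xi)|\geq\exp(-Cm^{r+1}).
$$
\end{prop}

\begin{proof}
We first replace $\mathcal F$ by at most $r+1$ polynomials. Put
$q=m^r\deg V$. Suppose that $j\leq r$, that linear combinations
$f_1,\dots,f_j$ of elements of $\mathcal F$ have been chosen, and that
$$
V_j=V\cap\{f_1=\dots=f_j=0\}
$$
is non-empty and of dimension at most $r-j$. By the B\'ezout inequality
\cite{he}, $V_j$ has at most $q$ irreducible components. For each of them
choose an element of $\mathcal F$ which does not vanish identically on it, and
consider the linear combinations of the chosen elements. For each component,
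the combinations which vanish on it lie in a hyperplane. A product of at most
$q$ non-zero linear forms cannot vanish at all the points with coordinates in
$\{0,\dots,q\}$. So there is a combination $f_{j+1}$, with coefficients in this
set, which vanishes identically on no component of $V_j$. Then
$\dim V_{j+1}\leq r-j-1$.

After $s\leq r+1$ steps we obtain $f_1,\dots,f_s$ without common zeros on $V$.
They have degree at most $m$ and height $O(m)$, and
\begin{equation}\label{comb}
|f_j(\xi)|\leq q^2\max_{f\in\mathcal F}|f(\xi)| .
\end{equation}
If some $f_j$ is constant, it is a non-zero integer, and (\ref{comb}) proves
the Proposition. Otherwise Theorem \ref{null} gives polynomials $g_i$ whose
degrees and heights are $O(m^{r+1})$. The point $\xi$ and the number of
variables being fixed, we have $|g_i(\xi)|\leq\exp(O(m^{r+1}))$. It remains to
combine (\ref{comb}) with
$$
1\leq|\mu|\leq\sum_{i=1}^s|g_i(\xi)|\,|f_i(\xi)| .\qedhere
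$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{intermediate}]
For $w\in F$ we write $\bar w=\Ad w(a,b)$. The kernel of $\Ad$ is central and
the centre of $F$ is trivial, so $w\mapsto\bar w$ is injective.

We begin by realizing this representation over the trace field. Let
$\mathcal A\subset\mathrm{End}(\g\otimes\C)$ be the algebra spanned over $\C$
by the $\bar w$, and choose a basis of the form $\bar w_1,\dots,\bar w_N$. As
the $\bar w$ are unitary, $\mathcal A$ is stable under taking adjoints. Hence
the bilinear form $\tr(xy)$ is non-degenerate on $\mathcal A$. Let
$\rho(w)\in\GL_N(\C)$ be the matrix of left multiplication by $\bar w$ in the
chosen basis. The equations
$$
\tr(\bar w\,\bar w_j\bar w_l)=\sum_i\rho(w)_{ij}\tr(\bar w_i\bar w_l)
$$
show that the entries of $\rho(w)$ belong to the trace field. The
representation $\rho$ is faithful, and there is a constant $C_1$ such that
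\begin{equation}\label{compare}
|(\rho(w)-I)_{ij}|\leq C_1|w(a,b)|\qquad\text{for all }w\in F .
\end{equation}

Next we construct a variety of representations, none of which is virtually
solvable. A virtually solvable subgroup of $\GL_N(\C)$ has a solvable normal
subgroup whose index and derived length are bounded in terms of $N$, see
\cite[Chapters 3 and 10]{we}. Consequently there is a word $u\in F$, $u\neq1$,
which is a law of all these subgroups: one may take any non-trivial element of
a sufficiently deep derived subgroup of the group generated by suitable powers
of the two generators. As $\rho$ is faithful, some entry
$(\rho(u)-I)_{i_0j_0}$ is non-zero. Let $\xi\in\C^{4N^2+1}$ be the point whose
coordinates are the entries of the images under $\rho$ of the two generators
and of their inverses, together with the inverse of $(\rho(u)-I)_{i_0j_0}$. Let
$V$ be the smallest variety defined over $\Q$ which contains $\xi$. It is
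irreducible over $\Q$, of pure dimension $r\leq t$.

For $w\in F$ let $M_w$ be the product, along the reduced word $w$, of the four
generic matrices formed by the first $4N^2$ coordinates. Its entries are
integer polynomials and $M_w(\xi)=\rho(w)$. Every polynomial relation over $\Q$
satisfied by $\xi$ holds on $V$. Therefore each $\eta\in V(\C)$ defines a
representation
$$
\rho_\eta:F\to\GL_N(\C),\qquad \rho_\eta(w)=M_w(\eta),
$$
and $\rho_\eta(u)\neq I$. Thus $\rho_\eta(F)$ is not virtually solvable. By
Theorem \ref{tits}, $\rho_\eta(B_m)$ has at least $2^{\lfloor m/N'\rfloor}$
elements. Hence there is $c_0>0$ such that, for all large $m$,
\begin{equation}\label{growth}
\#\rho_\eta(B_m)\geq e^{c_0m}\qquad\text{for every }\eta\in V(\C).
\end{equation}

Put $c=c_0/(2\dim G)$ and
$$
R=\{w\in B_{2m}\ :\ |w(a,b)|\leq e^{-cm}\}.
$$
Let $\mathcal F$ be the family of all entries of the matrices $M_w-I$,
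$w\in R$. We claim that $\mathcal F$ has no common zero on $V$ when $m$ is
large. Indeed, $G$ can be partitioned into $O(e^{c_0m/2})$ sets of diameter at
most $e^{-cm}$. Let $\eta\in V(\C)$. By (\ref{growth}) there are $v,v'\in B_m$
such that $v(a,b)$ and $v'(a,b)$ lie in the same set of the partition, while
$\rho_\eta(v)\neq\rho_\eta(v')$. Then $w=v^{-1}v'$ belongs to $R$ and
$M_w(\eta)\neq I$, which proves the claim.

The elements of $\mathcal F$ have degree at most $2m$ and coefficients bounded
by $N^{2m}+1$. By Proposition \ref{lojasiewicz}, one of them has absolute value
at least $\exp(-O(m^{t+1}))$ at $\xi$. By (\ref{compare}), the corresponding
$w\in R$ satisfies $|w(a,b)|\geq\exp(-O(m^{t+1}))$. Theorem \ref{intermediate}
is proved.
\end{proof}

To apply the theorem we want a free pair with a small trace field.

\begin{prop}\label{trdeg}
Every finitely generated dense subgroup $\Gamma\subset G$ contains a free pair
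$a,b$ with $t(a,b)\leq\dim G-\rank G$.
\end{prop}

\begin{proof}
Being dense, $\Gamma$ is not virtually solvable. By \cite{ti} it contains a
free pair $a,a'$. We take $b=a'aa'^{-1}$, so that $a,b$ is again a free pair.

Let $H$ be the complex adjoint group of $\g\otimes\C$, which is defined over
$\Q$ in a Chevalley basis. For $w_1,\dots,w_q\in F$ consider the morphism
$$
\Phi:H\times H\to\C^q,\qquad
\Phi(g,h)=\big(\tr w_i(g,hgh^{-1})\big)_{i=1,\dots,q}.
$$
It is defined over $\Q$. It is therefore enough to show that its image has
dimension at most $\dim G-\rank G$.

For generic $g$ the centralizer of $g$ is a maximal torus $T$. The map $\Phi$
is constant on the image of
\begin{equation}\label{orbit}
H\times T\to H\times H,\qquad (x,z)\mapsto(xgx^{-1},\,xhzx^{-1}),
\end{equation}
and this image contains $(g,h)$. If $(x,z)$ and $(x',z')$ have the same image,
then $x^{-1}x'\in T\cap hTh^{-1}$, and $z'$ is determined by $x,x',z$.

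The group $T\cap hTh^{-1}$ is finite for generic $h$. Indeed, if $y\neq0$ and
$\Ad(h)y$ both belong to the Lie algebra of $T$, then they are conjugate under
the Weyl group. So $h$ belongs to one of finitely many cosets of the
centralizer of $y$. These centralizers are proper closed subgroups of $H$, and
there are finitely many of them.

Thus (\ref{orbit}) has finite fibers for generic $(g,h)$. The generic fiber of
$\Phi$ has then dimension at least $\dim G+\rank G$, which gives the result.
\end{proof}

\begin{rem}
For $G=\SU(2)$ the Proposition just says that the traces of all words in two
conjugate matrices $a,b$ are polynomials in $\tr a$ and $\tr ab$.
\end{rem}

\section{Amplification of a small element}
\label{amplification}

In this section we show how to pass from one small element of $\Gamma$ to an
element of nearly prescribed larger depth. The first lemma allows us to point a
small element in any direction.

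\begin{lem}\label{aim}
There are an integer $k$ and constants $r_0,C_0>0$, depending only on $G$, with
the following property. Let $s\in G$, $0<|s|\leq r_0$, and let $y\in\g$,
$|y|\leq|s|$. Then there are $u_1,\dots,u_k\in G$ and signs $\epsilon_i=\pm1$
such that
$$
d\Big(\prod_{i=1}^k v_is^{\epsilon_i}v_i^{-1},\ \exp y\Big)
\leq C_0|s|\,(\delta+|s|)
$$
whenever $d(v_i,u_i)\leq\delta$ for all $i$.
\end{lem}

\begin{proof}
Let $x_0\in\g$ be a unit vector and $p=\dim G$. The subspaces
$\Ad(u)[\g,x_0]$, $u\in G$, span a non-zero ideal, hence all of $\g$. So there
are $g_1,\dots,g_p\in G$ such that $\sum_i\Ad(g_i)[\g,x_0]=\g$. The map
$$
G^p\to\g,\qquad (h_1,\dots,h_p)\mapsto
\sum_{i=1}^p\big(\Ad(g_ih_i)x-\Ad(g_i)x\big)
$$
vanishes at $(1,\dots,1)$ for every $x$, and it is a submersion there for
$x=x_0$. By the inverse function theorem, its image contains a fixed ball
centered at $0$ for all $x$ close to $x_0$. By compactness of the unit sphere,
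there is $r>0$ such that, for every unit vector $x$, each vector of norm at
most $r$ is a sum of $2p$ elements of $\pm\Ad(G)x$.

Put $k=2p\lceil1/r\rceil$ and write $s=\exp x$, $|x|=|s|$. By homogeneity,
$y=\sum_{i=1}^k\epsilon_i\Ad(u_i)x$ for suitable $u_i$ and $\epsilon_i$. The
Baker--Campbell--Hausdorff formula gives
$$
\log\prod_{i=1}^kv_is^{\epsilon_i}v_i^{-1}
=\sum_{i=1}^k\epsilon_i\Ad(v_i)x+O(|s|^2)=y+O(\delta|s|+|s|^2).\qedhere
$$
\end{proof}

From now on $k$ denotes the integer of Lemma \ref{aim}. The non-vanishing of
the leading term (\ref{leading}) gives a two-sided estimate for the depth of a
substitution.

\begin{lem}\label{substitute}
Let $\omega\in F$ be a non-trivial word of length $L$ and order $K$. There is a
constant $c_\omega$ such that, for every $s\in\Gamma\setminus\{1\}$ of
sufficiently large depth, there exists $s'\in\Gamma$ with
$$
\ell(s')\leq(k+1)L\,\ell(s),\qquad |\dep(s')-K\dep(s)|\leq c_\omega .
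$$
\end{lem}

\begin{proof}
Let $P$ be the leading term of $\omega$. Choose $x_0,y_0\in\g$ of norm at most
one with $P(x_0,y_0)\neq0$, and $\eta>0$ such that $P$ does not vanish on the
compact set
$$
U=\{(x,y)\ :\ |x-x_0|\leq\eta,\ |y-y_0|\leq\eta\}.
$$
Put $\lambda=|s|$. We apply Lemma \ref{aim} to the vectors $\lambda x_0$ and
$\lambda y_0$, taking the $v_i$ in a finite $\delta$-dense subset of $\Gamma$,
where $\delta$ is fixed and small with respect to $\eta$. For small $\lambda$
we obtain elements
$$
g_1=\exp\lambda x,\quad g_2=\exp\lambda y,\qquad (x,y)\in U,
$$
of $\Gamma$, of length at most $k\ell(s)+O(1)$. Balls of $\Gamma$ are finite,
so $\ell(s)\to\infty$ as $\lambda\to0$. The lengths of $g_1,g_2$ are therefore
at most $(k+1)\ell(s)$ for small $\lambda$.

Take $s'=\omega(g_1,g_2)$. By (\ref{leading}),
$\log s'=\lambda^KP(x,y)+O(\lambda^{K+1})$. Hence $|s'|/\lambda^K$ lies between
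two positive constants.
\end{proof}

\begin{prop}\label{amplify}
Let $\alpha$ be admissible, $\alpha'>\alpha$ and $0<\theta<1$. There are
constants $M_0,J,C$ with the following property. If
$s_0\in\Gamma\setminus\{1\}$ has depth $M\geq M_0$ and $n\geq2JM$, then there
exists $s\in\Gamma$ with
$$
(1-\theta)n\leq\dep(s)\leq n,\qquad
\ell(s)\leq C\Big(\frac nM\Big)^{\alpha'}\ell(s_0).
$$
\end{prop}

\begin{proof}
Fix a word $\omega$ of length $L$ and order $K\geq2$ such that
$(k+1)L\leq K^{\alpha'}$, and an integer $J\geq8/\theta$. Put
$X=(1-\theta/2)n/M$, so that $X\geq J$. Choose the integer $i\geq0$ with
$J\leq X/K^i<KJ$, and put $j=\lfloor X/K^i\rfloor$. Then
\begin{equation}\label{window}
(1-5\theta/8)\,n\leq(1-1/J)(1-\theta/2)\,n\leq K^ijM\leq(1-\theta/2)\,n .
\end{equation}

Apply Lemma \ref{substitute} once with the word $E_j$ of Example \ref{engel},
and then $i$ times with $\omega$. As $j<KJ$, only finitely many words are
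involved. Let $c$ be the largest of their constants $c_\omega$. If $M_0$ is
large, the depth increases at each step, so that the Lemma remains applicable.
The resulting element $s$ satisfies
$$
\ell(s)\leq C\,K^{i\alpha'}\ell(s_0)\leq C\,(n/M)^{\alpha'}\ell(s_0)
$$
and
$$
|\dep(s)-K^ijM|\leq c\,(1+K+\dots+K^i)\leq2cK^i\leq\frac{2c}{JM}\,n .
$$
For $M_0$ large the last quantity is at most $\theta n/4$. Together with
(\ref{window}) this proves the Proposition.
\end{proof}

\section{The Solovay--Kitaev exponent}
\label{diameter}

We return to a dense subgroup $\Gamma\subset G$ generated by a finite symmetric
set $A$. Let $t(\Gamma)$ be the minimum of $t(a,b)$ over the free pairs
$a,b\in\Gamma$. By Proposition \ref{trdeg},
$$
t(\Gamma)\leq\dim G-\rank G .
$$
The bounds of \cite{ku,ye} have the form $\sigma(\Gamma)\leq\alpha$ with
$\alpha$ admissible. They suggest the following

\medskip
\noindent\textbf{Question:} \emph{Can the exponent of an arbitrary dense
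subgroup be lowered without finding better words?}
\medskip

\noindent The answer is positive for every $G$:

\begin{theo}\label{main}
Let $\alpha$ be admissible for $G$, and let $\Gamma\subset G$ be a finitely
generated dense subgroup. Put $t=t(\Gamma)$. Then for every $\varepsilon>0$
$$
D(n)=O(n^{\beta+\varepsilon}),\qquad\text{where}\quad
\beta=\frac{1+t\alpha}{1+t}=\alpha-\frac{\alpha-1}{t+1}.
$$
\end{theo}

As $\beta$ is a non-decreasing function of $t$, Examples \ref{elkasapy} and
\ref{yehuda} give:

\begin{coro}\label{numbers}
Let $\Gamma$ be any finitely generated dense subgroup of $G$.
\begin{description}
\item[(i)] If $G=\SU(2)$ or $\mathrm{SO}(3)$, then
$$
\sigma(\Gamma)\leq\frac{1+2\log_\tau2}{3}=1.09164\ldots
$$
\item[(ii)] If $G=\SU(d)$, then
$$
\sigma(\Gamma)\leq\log_\varphi2-\frac{\log_\varphi2-1}{d^2-d+1}.
$$
\item[(iii)] In general,
$$
\sigma(\Gamma)\leq\log_\varphi2-\frac{\log_\varphi2-1}{\dim G-\rank G+1}.
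$$
\end{description}
\end{coro}

\begin{exam}
Suppose that the entries of the generators lie in a field of transcendence
degree one, as happens when one transcendental rotation of $\SU(2)$ with
algebraic axis is added to algebraic generators. Then $t(\Gamma)\leq1$. We
obtain $\sigma(\Gamma)\leq1.0688$ in $\SU(2)$, and $\sigma(\Gamma)\leq1.2203$
in every $G$. If $\Gamma$ contains a free pair with algebraic traces, then
$\sigma(\Gamma)=1$. The pair need not generate a dense subgroup.
\end{exam}

Before proving Theorem \ref{main} we construct short elements at all scales.

\begin{prop}\label{steps}
Let $\varepsilon>0$ and $0<\theta<1$. There is a constant $C$ such that for
every sufficiently large real $n$ there exists $s\in\Gamma$ with
$$
(1-\theta)n\leq\dep(s)\leq n,\qquad \ell(s)\leq Cn^{\beta+\varepsilon}.
$$
\end{prop}

\begin{proof}
Put $\alpha'=\alpha+\varepsilon$ and let $J$ be given by Proposition
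\ref{amplify}. Choose a free pair $a,b\in\Gamma$ with $t(a,b)=t$, and let
$c_1,C_1$ be its constants in Theorem \ref{intermediate}. Put
$$
m=\Big\lfloor\Big(\frac{n}{2JC_1}\Big)^{1/(t+1)}\Big\rfloor .
$$
For large $n$, Theorem \ref{intermediate} gives $s_0\in\Gamma$ of length $O(m)$
whose depth $M$ satisfies
$$
c_1m\leq M\leq C_1m^{t+1}\leq\frac{n}{2J}.
$$
By Proposition \ref{amplify} there is $s\in\Gamma$ of the required depth and of
length
$$
O\big((n/M)^{\alpha'}m\big)=O\big(n^{\alpha'}m^{1-\alpha'}\big)
=O\big(n^{(1+t\alpha')/(1+t)}\big).
$$
The last exponent is at most $\beta+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\beta'=\beta+\varepsilon$. As $\beta'>1$, we can fix $0<\theta\leq1/5$ so
small that
$$
\kappa=(1-\theta)^{\beta'}+2k\,(3\theta)^{\beta'}<1 .
$$
We claim that there is a constant $C_2$ such that, for all large $n$,
\begin{equation}\label{recursion}
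D(n)\leq D\big((1-\theta)n\big)+2k\,D(3\theta n)+C_2\,n^{\beta'} .
\end{equation}

Indeed, let $g\in G$. Choose $\gamma\in\Gamma$ of length at most
$D((1-\theta)n)$ such that
$$
\gamma^{-1}g=\exp y,\qquad |y|\leq e^{-(1-\theta)n}.
$$
Proposition \ref{steps}, applied at the scale $(1-\theta)n$, gives
$s\in\Gamma$ of length $O(n^{\beta'})$ with
$$
e^{-(1-\theta)n}\leq|s|\leq e^{-(1-2\theta)n}.
$$
In particular $|y|\leq|s|$. Let $u_i,\epsilon_i$ be as in Lemma \ref{aim}.
Choose $v_i\in\Gamma$ of length at most $D(3\theta n)$ with
$d(v_i,u_i)\leq e^{-3\theta n}$, and put
$$
\gamma'=\gamma\prod_{i=1}^kv_is^{\epsilon_i}v_i^{-1}.
$$
The length of $\gamma'$ is bounded by the right hand side of (\ref{recursion}),
and
$$
d(\gamma',g)\leq C_0\big(e^{-(1+\theta)n}+e^{-2(1-2\theta)n}\big).
$$
Since $2(1-2\theta)\geq6/5$, this is at most $e^{-n}$ for large $n$. The claim
follows.

Suppose that (\ref{recursion}) holds for $n\geq n_0$. The function $D$ is
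finite, because $\Gamma$ is dense, and it is non-decreasing. We can therefore
choose $C_3\geq C_2/(1-\kappa)$ such that
\begin{equation}\label{final}
D(n)\leq C_3\,n^{\beta'}
\end{equation}
on the interval $[3\theta n_0,n_0]$. If (\ref{final}) holds on
$[3\theta n_0,n_1]$, where $n_1\geq n_0$, then for
$n_1\leq n\leq n_1/(1-\theta)$ the inequality (\ref{recursion}) gives
$$
D(n)\leq(\kappa\,C_3+C_2)\,n^{\beta'}\leq C_3\,n^{\beta'} .
$$
By induction (\ref{final}) holds for all $n\geq n_0$. Theorem \ref{main} is
proved.
\end{proof}

\begin{rem}\label{time}
The word of Theorem \ref{intermediate} is obtained by a counting argument. It
does not depend on the element $g$ to be approximated, but we know no way of
finding it other than a search among $\exp(O(n^{1/(t+1)}))$ words. For
polynomial time algorithms, the exponents of \cite{ku} and \cite{ye} are
therefore not improved here.
\end{rem}

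\begin{rem}
The proof uses Theorem \ref{intermediate} only through the exponent $t+1$ in
its upper bound. If this exponent could be replaced by a number $E\geq 1$, the
same argument would give $\sigma(\Gamma)\leq\alpha-(\alpha-1)/E$. Thus, in
order to prove that $\sigma(\Gamma)=1$, it would be enough to find for every
large $m$ one element of length $O(m)$ and of depth between $cm$ and
$m^{1+o(1)}$.
\end{rem}

\end{document}
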